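\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\fp}{\mathrm{fp}\!}
\newcommand{\av}[1]{[\![#1]\!]}

\title{The relation between the inclusive decays of bound and free heavy quarks to all orders in $1/m_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We derive a parton formula that sums all tree-level corrections in $1/m_b$ to the inclusive semileptonic $B$ width and its $q^2$ moments. It contains finitely many light-cone correlation functions and a local annihilation term. We also give the $q^2$ spectrum to first order in the gluon field strength, for operators of every dimension, and all-order expressions for the spectrum at $q^2=0$ and for the magnetic-penguin rate of $B\to X_s\gamma$.
\end{abstract}

\section{INTRODUCTION}

Extracting $|V_{cb}|$ and $|V_{ub}|$ from inclusive decays requires a relation between the decay of the $B$-meson and that of a free $b$-quark. The two rates coincide for an infinitely heavy quark. At the physical mass they differ, because the quark moves inside the meson and because both it and the quark it turns into interact with the soft gluon field.

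The motion is described at leading twist by the shape function \cite{shape}, and has been included in several models \cite{models}. Building on Ref.~\cite{BDT}, Kotkovsky, Narodetskii, Ter-Martirosyan and Simula \cite{KNTS} obtained
\begin{equation}\label{R}
\frac{d\Gamma_B}{dq^2}=\frac{d\Gamma^{(free)}}{dq^2}\,R(q^2),
\end{equation}
where $q$ is the momentum of the lepton pair and $R$ is an integral over a light-cone ($LC$) wave function. Their formula keeps the Fermi motion to all orders, but treats both quarks as free during the decay.

The Heavy Quark Expansion ($HQE$) \cite{HQE} includes the gluon field, one order at a time. At tree level there is an algorithm for any order, but the number of operators grows rapidly. The calculations have reached $1/m_b^5$ \cite{MTU,MMV,Fin}, which is also the highest order used in current fits \cite{fit}. The known resummations are partial: they collect operators related by reparametrization \cite{MV,FMV}, or the first terms of the twist expansion \cite{shape,twist}. The closest precedent for what follows is two-dimensional QCD, where Bigi, Shifman, Uraltsev and Vainshtein used the kinematics $q^+=0$ to express the width through one $LC$ matrix element, up to $O(1/m_Q^5)$ \cite{BSUV}.

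In this paper we show that in four dimensions the twist expansion of the moments terminates. For any polynomial weight $w(q^0,q^2)$ the main result is
\begin{equation}\label{main}
\int w\,d\Gamma_B=C\;\fp\int_0^{m_b}dq^+\,{\cal F}(q^+)+\Gamma^{ann},
\qquad C=\frac{G_F^2|V_{cb}|^2}{24\pi^3}.
\end{equation}
Here ${\cal F}$ is the explicit matrix element (\ref{F}), and fp denotes a finite part. The term $\Gamma^{ann}$, defined in Eq.~(\ref{ann}), is the charm loop of a local four-quark operator, and its coefficients contain no inverse power of $m_b$. For $w=(q^2)^n$ only operators of collinear twist at most $10+2n$ occur in ${\cal F}$. At each order in $1/m_b$ the spectrum is a distribution of compact support, so these moments determine $R(q^2)$.

Equation (\ref{main}) holds to all orders in $1/m_b$ and in the soft non-abelian field. To our knowledge it is new, as are the all-order formulas of Sections 3 and 4. All of them are identities of the tree-level $HQE$. Radiative corrections to the coefficients and violations of duality are not addressed, and Eq.~(\ref{main}) applies to moments without cuts.

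\section{AN EXACT PARTON FORMULA}

We work in the rest frame of the meson, with massless leptons and $0<m_c<m_b$. We write $p^\pm=p^0\pm p^3$ for any vector, and
\[
P_\mu=iD_\mu,\qquad \pi=P-m_bv,\qquad k=m_bv-q,\qquad
\langle\ldots\rangle=\frac{\langle B|\ldots|B\rangle}{2M_B}.
\]
The field $b$ is that of full QCD, and $b_{L,R}=\frac12(1\mp\gamma_5)b$. In forward matrix elements $P_\mu$ can be integrated by parts. The tree-level $HQE$ is \cite{MTU,Fin}
\begin{equation}\label{W}
d\Gamma_B=\frac{2C}{\pi}\,L\cdot W\,d^4q,\qquad
W^{\mu\nu}={\rm Cut}\,\langle\bar b_L\gamma^\mu S\gamma^\nu b_L\rangle,\qquad
S=\frac1{\slashed k+\slashed\pi-m_c},
\end{equation}
with $L_{\mu\nu}=q_\mu q_\nu-q^2g_{\mu\nu}$ and $q$ in the forward cone. The propagator is expanded in $\pi$, and Cut replaces $(k^2-m_c^2)^{-r-1}$ by $(-1)^r\theta(k^0)\delta^{(r)}(k^2-m_c^2)/r!$. By the order of a term we mean its number of factors $\pi$.

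The derivation has two steps. The first removes the limits on $q^-$, and the second performs the $q^-$ integral.

By rotational invariance $L\cdot W$ depends only on $q^0$ and ${\bf q}^2$. Taking ${\bf q}$ along the third axis, with either sign, we have
\begin{equation}
\int w\,d\Gamma_B=\frac C2\int_{q^\pm>0}dq^+dq^-\,F,\qquad F=(q^--q^+)^2\,w\,L\cdot W .
\end{equation}
At each order $F$ is a finite sum of monomials in $k^\pm$ multiplying derivatives of $\delta(k^+k^--m_c^2)$. In the variables $a=k^+>0$ and $\sigma=k^+k^-$ it is therefore a finite Laurent sum,
\[
F=\sum_p a^pF_p(\sigma),
\]
whose coefficients are supported at $\sigma=m_c^2$. The symmetry $k^+\leftrightarrow k^-$ gives $F_{-p}=\sigma^pF_p$. The measure is $d\sigma\,da/a$, and the domain is $\sigma/m_b<a<m_b$. For $p\ne0$ the symmetry makes the total contribution of the lower limit equal to that of the upper one. Hence, for any scale $\mu$,
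\begin{equation}\label{split}
\int w\,d\Gamma_B=C\int d\sigma\Big[\sum_{p\neq0}\frac{m_b^p}{p}F_p+F_0\ln\frac{m_b}{\mu}\Big]+\Gamma^{ann},
\end{equation}
where
\begin{equation}\label{ann}
\Gamma^{ann}=\frac C2\int d\sigma\,F_0(\sigma)\ln\frac{\mu^2}{\sigma}.
\end{equation}
Now define the unrestricted integral
\[
{\cal F}(q^+)=\int_{-\infty}^{\infty}dq^-F=\sum_p(m_b-q^+)^{p-1}\int d\sigma\,F_p ,
\]
and let $\fp\int_0^{m_b}dq^+(m_b-q^+)^{p-1}$ be $m_b^p/p$ for $p\ne0$ and $\ln(m_b/\mu)$ for $p=0$. Then Eq.~(\ref{split}) is Eq.~(\ref{main}).

To identify $\Gamma^{ann}$, repeat the calculation with the limits $k^\pm<m_b$ replaced by $k^\pm<\Lambda$. The result is $\Gamma^{ann}$ plus powers of $\Lambda$ and a multiple of $\ln(\Lambda/\mu)$. Thus $\Gamma^{ann}$ is the subtracted integral of the first expression in (\ref{W}), with weight $w$, over all $q$. Since $wL_{\mu\nu}$ is a polynomial, this integral places the two currents at one point. It is the closed charm loop of the annihilation operator
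\[
(\bar b_L\gamma^\mu c)\;wL_{\mu\nu}\;(\bar c\gamma^\nu b_L),
\]
in which $q$ acts as a derivative on one current. Its coefficients depend on $m_b$ only through $wL_{\mu\nu}$. That such operators generate the logarithms and inverse powers of $m_c$ was shown in Refs.~\cite{IC}. We keep this term as it stands and do not sum its expansion in $1/m_c$.

For the second step we use the decomposition of Kogut and Soper \cite{KS}. Integration over $q^-$ is the usual route to $LC$ sum rules \cite{DJT}. With the Dirac matrices $\alpha_i=\gamma^0\gamma^i$ and $\beta=\gamma^0$, put
\begin{equation}\label{defs}
\Pi_\pm=\frac{1\pm\alpha_3}2,\qquad
h=\boldsymbol\alpha_\perp\!\cdot{\bf P}_\perp+\beta m_c,\qquad
X=\frac1{P^+-q^+},\qquad Q=P^--hXh,
\end{equation}
and $b_\pm=\Pi_\pm b$. Then
\[
\gamma^0S^{-1}=(P^--q^-)\Pi_++(P^+-q^+)\Pi_--h .
\]
The operator $h$ interchanges the two subspaces. Block inversion, which does not require the components of $P$ to commute, gives
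\begin{equation}\label{inv}
S\gamma^0=(1+Xh)\,\Pi_+\frac1{Q-q^-}\,\Pi_+(1+hX)+X\Pi_- .
\end{equation}
At fixed $a>0$ the last term has no cut. At zeroth order $Q$ is the number $Q_0=m_b-m_c^2/a$, and $Q_0-q^-=(k^2-m_c^2)/a$. Expanding in $Q-Q_0$, we see that the cut of $1/(Q-q^-)$ is the Taylor series of $\delta(Q-q^-)$. The $q^-$ integral therefore replaces any polynomial in $q^-$ by the same polynomial in $Q$, inserted at the position of the delta function.

The leptonic tensor can be written as $L_{\mu\nu}=\tilde q_\mu\tilde q_\nu+q^+q^-\delta^\perp_{\mu\nu}$, where $\tilde q^\pm=\mp q^\pm$. The corresponding vertices are $\gamma^0\slashed{\tilde q}=q^-\Pi_+-q^+\Pi_-$ and $\alpha_i$, $i=1,2$. Applying $\Pi_+(1+hX)$ to them produces the fields
\begin{equation}\label{Phi}
\Phi_0=Q\,b_{L+}-q^+hX\,b_{L-},\qquad
\Phi_i=\alpha_ib_{L-}+hX\alpha_ib_{L+} .
\end{equation}
We arrive at
\begin{equation}\label{F}
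{\cal F}(q^+)=\Big\langle\Phi_0^\dagger\,U\,\Phi_0+q^+\sum_{i=1,2}\Phi_i^\dagger\,Q\,U\,\Phi_i\Big\rangle,
\qquad U=(Q-q^+)^2\,w\big|_{q^-=Q}.
\end{equation}
This completes the derivation of Eq.~(\ref{main}).

Several consequences can be read off for $w=(q^2)^n$, where $U=(Q-q^+)^2(q^+Q)^n$. Assign collinear twist 0 to $P^+$, twist 1 to ${\bf P}_\perp$, $m_c$ and $b_+$, and twist 2 to $P^-$ and $b_-$. Then $Q$ and $\Phi_i$ have twist 2, and $\Phi_0$ has twist 3. So every term of ${\cal F}$ has twist at most $10+2n$, and it contains at most $n+5$ factors $X$.

It follows that at order $N$ all but a bounded number of the derivatives are $\pi^+$, arranged in at most $n+5$ strings. Only $O(N^{n+4})$ matrix elements occur in ${\cal F}$ at that order. It also follows that ${\cal F}$, which is even in $m_c$ by chirality, is a polynomial in $m_c^2$ of degree at most $n+4$. For $b\to u$ one can set $m_c=0$ in ${\cal F}$, while the annihilation operator must, as usual, be kept as a hadronic matrix element.

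The remaining integral can also be done. Each term of ${\cal F}$ has the form $(q^+)^j\langle b^\dagger O_0XO_1\cdots XO_rb\rangle$, with local operators $O_l$. Introduce the correlation function
\[
f(\omega_1,\ldots,\omega_r)=\langle b^\dagger O_0\,\delta(\omega_1-P^+)\,O_1\cdots\delta(\omega_r-P^+)\,O_r\,b\rangle .
\]
Expanding in $\omega-m_b$ shows that $\fp\int_0^{m_b}dq^+/(\omega-q^+)=\ln(\omega/\mu)$. By partial fractions the term contributes $C\int d^r\omega\,f\,{\cal K}$, where
\begin{equation}\label{K}
{\cal K}=\sum_{l=1}^r\frac{\omega_l^j\ln(\omega_l/\mu)}{\prod_{i\ne l}(\omega_i-\omega_l)}+\int_0^{m_b}dq^+\,\Theta ,
\end{equation}
and $\Theta$ is the polynomial part of $(q^+)^j/\prod_l(\omega_l-q^+)$.

Apart from $\Gamma^{ann}$, each moment is thus a finite sum of parton convolutions. The kernel ${\cal K}$ is a divided difference of $\omega^j\ln\omega$ plus a polynomial, so it is analytic for $|\omega_l-m_b|<m_b$. The $1/m_b$ series of the first term in (\ref{main}) therefore converges whenever the functions $f$ have compact support in $0<\omega_l<2m_b$. We do not claim this support property for QCD.

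If the gluon field is switched off, the $P_\mu$ commute and the $b$-quark is on shell. All the functions $f$ are then fixed by the distribution $|\psi(x,p_\perp^2)|^2$, with $xM_B=P^+$, and one returns to the hadronic tensor of Ref.~\cite{KNTS}.

As a check, take a quark at rest and $w=1$. Set $m_b=1$, $\rho=m_c^2/m_b^2$ and $e_j=a^j+(\rho/a)^j$. Equation (\ref{F}) becomes
\[
4a{\cal F}=3(1+\rho)(e_3-\rho e_1)-2e_4-4\rho e_2+12\rho^2 .
\]
In units of $\Gamma_0=Cm_b^5/8$, the two terms of (\ref{main}) are $1-8\rho+8\rho^3-\rho^4+24\rho^2\ln(m_b/\mu)$ and $12\rho^2\ln(\mu^2/m_c^2)$. Their sum is the free-quark width.

\section{SEMILEPTONIC $B$ DECAYS}

At $q^2=0$ the factor $R$ itself has a closed form. Here $q^+=0$ and $X=1/P^+$, and Eqs.~(\ref{W}) and (\ref{inv}) give
\[
\frac{d\Gamma_B}{dq^2}\Big|_{q^2=0}=C\int dq^-\,q^-L\cdot W=C\,\langle b_{L+}^\dagger Q^3b_{L+}\rangle .
\]
Let $Q_b$ be the operator $Q$ with $m_c$ replaced by $m_b$. The Dirac equation for the $b$-quark implies $Q_bb_+=0$. The mass dependence of $Q$ is
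\[
hXh=(\boldsymbol\alpha_\perp\!\cdot{\bf P}_\perp)X(\boldsymbol\alpha_\perp\!\cdot{\bf P}_\perp)+m_c^2X+m_cY,
\qquad Y=\beta\,[X,\boldsymbol\alpha_\perp\!\cdot{\bf P}_\perp].
\]
The operator $Y$ contains a field strength and anticommutes with $\gamma_5$. Hence $Q=Q_b+\Omega_-$ and $\gamma_5Q\gamma_5=Q_b+\Omega_+$, where
\[
\Omega_\pm=(m_b^2-m_c^2)X+(m_b\pm m_c)Y .
\]
Terms with a single $\gamma_5$ vanish by parity, and $Q_b$ vanishes next to either quark field. With $\langle O\rangle_+=2\langle b_+^\dagger Ob_+\rangle$, so that $\langle1\rangle_+=1$, we obtain
\begin{equation}\label{R0}
R(0)=\frac{m_b^3}{2(m_b^2-m_c^2)^3}\sum_\pm\big\langle\Omega_\pm^3+\Omega_\pm Q_b\Omega_\pm\big\rangle_+ .
\end{equation}
This contains every tree-level power correction, and there is no annihilation term.

At general $q^2$ we can sum all operators that are linear in the field strength $G$. In the rest of this section $m_b=1$, and
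\[
s=q^2,\qquad \bar\rho=1-\rho,\qquad \Delta=s+\bar\rho,\qquad \lambda=\Delta^2-4s .
\]
Define $O_G=\slashed P^2-P^2$ and ${\cal D}^2O=[P_\mu,[P^\mu,O]]$. The result is
\begin{equation}\label{spec}
\frac{d\Gamma_B}{ds}=\frac{d\Gamma^{(free)}}{ds}\langle\bar bb\rangle
+\Gamma_0\big\langle\bar b\,[\,g_M({\cal D}^2)\,O_G+g_E({\cal D}^2)\,P^2\,]\,b\big\rangle+O(G^2).
\end{equation}
The omitted operators contain at least two field strengths and start at $1/m_b^4$. The coefficient functions, which are to be expanded in $t$, are
\begin{equation}\label{g}
g_M(t)=2[{\cal M}(t)-{\cal E}(0)],\qquad
g_E(t)=g_M(t)+\frac{8[{\cal E}(t)-{\cal M}(t)]}{4-t},
\end{equation}
with
\begin{align}
{\cal M}&=(3-2s-\rho-t)K+s(\Delta-2+t)J+2s\sqrt\lambda,\label{M}\\
{\cal E}&=2(1+2s+\rho)\big(K+\tfrac14\Delta\sqrt\lambda\big)+6\rho sJ-3s\sqrt\lambda,\label{E}\\
J&=\int_0^1\!d\xi\,\frac{\Delta}{y\sqrt{\Delta^2-4sy}},\qquad
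K=\int_0^1\!d\xi\,\frac{\Delta\sqrt{\Delta^2-4sy}}{2y^2},\label{JK}
\end{align}
and $y=1-\xi(1-\xi)t$. Each power of a square root is set to zero above the first zero of its argument in $s$. The Taylor coefficients in $t$ are then distributions at the endpoint.

To derive Eq.~(\ref{spec}), drop $\gamma_5$ by parity and integrate (\ref{W}) at fixed $s$. For commuting $P_\mu$, Lorentz invariance makes the operator between $\bar b$ and $b$ a function $\Sigma(\slashed P)$, with $\Sigma(1)=d\Gamma^{(free)}/ds$. This gives the first term of (\ref{spec}). In agreement with Refs.~\cite{MV,FMV}, Fermi motion alone yields an $R$ that does not depend on $q^2$.

The remainder contains $G$. Up to $O(G^2)$ and the equation of motion, it is fixed by its one-gluon vertex between on-shell quarks, as in the form-factor matching of Ref.~\cite{Man}. Let the quark momenta be $p$ and $p'=p+\ell$, and put $\bar p=(p+p')/2$ and $t=\ell^2$. By gauge invariance the full vertex has the form
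\[
\Gamma_0\,\bar u'\,[c_1(t)\slashed A+c_2(t)\,\bar p\cdot A]\,u,\qquad \Gamma_0[c_1(0)+c_2(0)]=\Sigma'(1),
\]
and we may take $\ell\cdot A=0$. The vertices of $\Sigma(\slashed P)$, $({\cal D}^2)^jO_G$ and $({\cal D}^2)^jP^2$ are, respectively,
\[
\Sigma'(1)\slashed A,\qquad 2t^j(\slashed A-\bar p\cdot A),\qquad 2t^j\,\bar p\cdot A .
\]
Matching them gives Eq.~(\ref{g}), with $4{\cal M}=c_1$ and $4{\cal E}=c_1+(1-t/4)c_2$.

It remains to compute the vertex. Combine the two charm propagators with a Feynman parameter, so that their denominator is $D_\xi=\Delta-2q\cdot(p+\xi\ell)$. The vertex is then $4\Gamma_0\,\bar u'\av{L_{\mu\nu}\gamma^\mu{\cal N}\gamma^\nu}u$, where
\begin{gather*}
\av{\phi}=\frac2\pi\int d^4q\,\theta(q^0)\,\delta(q^2-s)\int_0^1d\xi\,\delta'(D_\xi)\,\phi,\\
{\cal N}=(\slashed p'-\slashed q)\slashed A(\slashed p-\slashed q)+\rho\slashed A=\slashed V+T .
\end{gather*}
With $\kappa=\bar p-q$ and $d=\Delta-2q\cdot\bar p-t/2$, the vector part is $V=2(A\cdot\kappa)\kappa-dA$, and $T$ is the antisymmetrized product of $\slashed\ell$, $\slashed A$ and $\slashed\kappa$. Contraction with the leptonic tensor gives
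\[
L_{\mu\nu}\gamma^\mu{\cal N}\gamma^\nu=2(q\cdot V)\slashed q+s\slashed V+\slashed qT\slashed q-2sT .
\]

We evaluate this in the Breit frame, where $\bar p=(E,{\bf 0})$, $E^2=1-t/4$, and $\ell$ lies along the third axis. We average over the azimuth and use $\bar u'\slashed\ell u=0$. For $A=(1,{\bf 0})$ the $T$ terms drop out, and the coefficient of $\gamma^0$ is $2q_0\,q\cdot V+sV_0$. Therefore
\begin{equation}\label{nE}
{\cal E}=\av{2q_0^2(2+3s-\Delta)-6sEq_0+s(2-\Delta)} .
\end{equation}
For transverse $A$ the $V$ terms give $[q_\perp^2(\Delta-3s-t/2)-sd]\slashed A$, and the $T$ terms give $[E(q_\perp^2-s)+sq_0]\slashed\ell\slashed A\gamma^0$. Since $\bar u'\slashed\ell\slashed A\gamma^0u=2E\,\bar u'\slashed Au$, we find
\begin{equation}\label{nM}
{\cal M}=\av{q_\perp^2(\Delta-3s+2-t)+s(4Eq_0-\Delta-2+t)} .
\end{equation}

Four integrals are needed. We have $(p+\xi\ell)^2=y$ and
\[
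\frac2\pi\int d^4q\,\theta(q^0)\,\delta(q^2-s)\,\delta(D_\xi)=\frac{\sqrt{\Delta^2-4sy}}{y},
\]
and the mean of $q_\perp^2$ in this measure is $(\Delta^2-4sy)/6y$. Differentiating with respect to $\Delta$ gives $\av{1}=J$ and $\av{q_\perp^2}=K$. For the other two we use
\[
(D_1\pm D_0)\int_0^1d\xi\,\delta'(D_\xi)=\mp\delta(D_1)-\delta(D_0),
\]
together with $D_1+D_0=2(\Delta-2Eq_0)$ and $q_3^2=(D_1-D_0)\,q\cdot\ell/2t$. The mean of $q$ is $\Delta p/2$ on $D_0=0$ and $\Delta p'/2$ on $D_1=0$. Hence
\[
\av{2Eq_0}=\Delta J+\sqrt\lambda,\qquad \av{q_3^2}=\tfrac14\Delta\sqrt\lambda .
\]
With $q_0^2=s+q_\perp^2+q_3^2$, Eqs.~(\ref{nE}) and (\ref{nM}) become Eqs.~(\ref{E}) and (\ref{M}).

For the total width we integrate over $s$. With ${\cal L}=\ln(1-\bar\rho/y)$,
\begin{align*}
\int ds\,K&=\int_0^1\!d\xi\Big[\bar\rho-\frac{\bar\rho^2}{2y}-\frac{\bar\rho^3}{6y^2}+(y-\bar\rho){\cal L}\Big],\\
\int ds\,sK&=\int_0^1\!d\xi\Big[\frac{5\bar\rho y}2-\frac{11\bar\rho^2}4+\frac{\bar\rho^3}{3y}+\frac{\bar\rho^4}{24y^2}+\frac{(y-\bar\rho)(5y-3\bar\rho)}2{\cal L}\Big],\\
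\int ds\,sJ&=\int_0^1\!d\xi\Big[-3\bar\rho+\frac{\bar\rho^2}{2y}-(3y-2\bar\rho){\cal L}\Big],\\
\int ds\,s^2J&=\int_0^1\!d\xi\Big[-10\bar\rho y+7\bar\rho^2-\frac{\bar\rho^3}{3y}-(10y^2-12\bar\rho y+3\bar\rho^2){\cal L}\Big].
\end{align*}
The terms with $\sqrt\lambda$ are elementary and do not depend on $t$. Put $\eta_j=(\rho^{-j}-1)/j$, with $\eta_0=-\ln\rho$, and $B_j=(j!)^2/(2j+1)!$. Then ${\cal L}=-\sum_{j\ge0}\eta_j(1-y)^j$ and $\int d\xi\,(1-y)^j=B_jt^j$. The coefficients of $t^j$ in $\int ds\,{\cal M}$ and $\int ds\,{\cal E}$ are
\begin{align}
{\cal M}_j&=B_j\Big[3\rho^2\eta_j+2\eta_{j-1}-5\eta_{j-2}+2\bar\rho^2+\frac{j-3}3\bar\rho^3-\frac{j+1}4\bar\rho^4\Big],&&j\ge0,\label{Mj}\\
{\cal E}_j&=B_j\Big[4\rho^2\eta_j+6\eta_{j-1}-10\eta_{j-2}+\bar\rho^2-\frac{2(j+2)}3\bar\rho^3+\frac{j+1}2\bar\rho^4\Big],&&j\ge1,\label{Ej}
\end{align}
and ${\cal E}_0={\cal M}_0+\bar\rho^4$. Together with Eq.~(\ref{g}), they give the coefficient of every one-gluon operator in the width. Apart from logarithms and inverse powers of $\rho$, each is a quartic polynomial, as Section 2 requires.

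The lowest terms can be compared with Ref.~\cite{FMV}, whose parameters are $\mu_G^2=\langle\bar bO_Gb\rangle$, $\tilde\rho_D^3=-\frac14\langle\bar b\,{\cal D}^2P^2b\rangle$ and $s_{qB}^4=2\langle\bar b\,{\cal D}^2O_Gb\rangle$. Their coefficients in $\Gamma_B/\Gamma_0$ come out as
\begin{align*}
\mu_G^2&:\quad 2({\cal M}_0-{\cal E}_0)=-2(1-\rho)^4,\\
\tilde\rho_D^3&:\quad -8{\cal E}_1-2\bar\rho^4=\tfrac23(17-16\rho-12\rho^2+16\rho^3-5\rho^4+12\ln\rho),\\
s_{qB}^4&:\quad {\cal M}_1=\tfrac1{36}(-25+48\rho-36\rho^2+16\rho^3-3\rho^4-12\ln\rho).
\end{align*}
All three agree with Eq.~(A.15) of that paper. The first one-gluon term beyond the published orders has dimension nine. Restoring $m_b$, it is
\begin{equation}
\frac{\delta\Gamma_B}{\Gamma_0}=\frac1{180}\Big(\frac{24}\rho+5-60\rho^2+40\rho^3-9\rho^4+60\ln\rho\Big)\frac{\langle\bar b\,({\cal D}^2)^2O_G\,b\rangle}{m_b^6}.
\end{equation}

\section{WEAK RADIATIVE DECAYS}

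A real photon also has $q^+=0$, so the method gives the total rate of $B\to X_s\gamma$ in closed form. As in Ref.~\cite{KNTS}, we keep only the magnetic penguin, set $m_s=0$ and write $\Gamma(B\to X_s\gamma)=\Gamma^{(free)}R_\gamma$.

For photon polarization $i=1,2$ the vertex produces the field $\gamma^0\slashed q\gamma^ib_R=q^-\gamma^ib_{R+}$. The phase space is proportional to $q^-dq^-$. By Eq.~(\ref{inv}) the rate is therefore proportional to
\[
\sum_i\langle(\gamma^ib_{R+})^\dagger Q_s^3\,\gamma^ib_{R+}\rangle ,
\]
where $Q_s$ is the operator $Q$ for a massless quark:
\[
Q_s=P^--\sum_{i=1,2}P^iXP^i-Z=Q_b+m_b^2X+m_bY,\qquad
Z=\alpha_1\alpha_2\,(P^1XP^2-P^2XP^1).
\]
Both $\gamma^1$ and $\gamma^2$ anticommute with $\alpha_1\alpha_2$, so moving them through $Q_s$ turns it into $Q_s+2Z$. This operator commutes with $\gamma_5$, and parity replaces the chiral projector by $1/2$. Using $Q_bb_+=0$ and dividing by the free rate, we obtain
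\begin{equation}\label{Rg}
R_\gamma=\frac1{m_b^3}\big\langle\Omega_\gamma^3+\Omega_\gamma Q_b\Omega_\gamma\big\rangle_+,\qquad
\Omega_\gamma=\frac{m_b^2}{P^+}+m_bY+2Z .
\end{equation}

The power corrections to this rate were previously known through $1/m_b^5$ \cite{MTU}. Equation (\ref{Rg}) contains all of them, and any order follows from the geometric series for $1/(m_b+\pi^+)$. Its part without explicit field strengths is the third inverse moment $\langle(m_b/P^+)^3\rangle_+$ of the $LC$ distribution. The other terms, finite in number, are the effects of the gluon field that a parton model omits.

Finally we check Eqs.~(\ref{R0}) and (\ref{Rg}) at order $1/m_b^2$. The terms with $Q_b$ start at third order, and the standard matrix elements \cite{HQE} give
\[
\langle\pi^+\rangle_+=\frac{5(\mu_\pi^2-\mu_G^2)}{6m_b},\qquad
\langle(\pi^+)^2\rangle_+=\frac{\mu_\pi^2}3,\qquad
\langle Y\rangle_+=-\frac{2\mu_G^2}{3m_b^2},\qquad
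\langle Z\rangle_+=-\frac{\mu_G^2}{3m_b}.
\]
Hence
\[
R(0)=1-\frac{\mu_\pi^2-\mu_G^2}{2m_b^2}-\frac{2\rho}{1-\rho}\,\frac{\mu_G^2}{m_b^2},\qquad
R_\gamma=1-\frac{\mu_\pi^2+3\mu_G^2}{2m_b^2}.
\]
The first expression agrees with Eq.~(\ref{spec}) at $s=0$, where $g_M(0)=-4\rho\bar\rho^2$ and $d\Gamma^{(free)}/ds=2\Gamma_0\bar\rho^3$. The second is the known result of Ref.~\cite{FLS}.

\begin{thebibliography}{99}
\bibitem{shape} I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, Int. J. Mod. Phys. A9 (1994) 2467; M. Neubert, Phys. Rev. D49 (1994) 3392.
\bibitem{models} G. Altarelli et al., Nucl. Phys. B208 (1982) 365; C.H. Jin, W.F. Palmer and E.A. Paschos, Phys. Lett. B329 (1994) 364; I.L. Grach et al., Nucl. Phys. B502 (1997) 227.
\bibitem{BDT} J. Bjorken, I. Dunietz and J. Taron, Nucl. Phys. B371 (1992) 111.
\bibitem{KNTS} S. Kotkovsky, I.M. Narodetskii, K.A. Ter-Martirosyan and S. Simula, \emph{The general relation between the weak inclusive decays of bound and free heavy quarks}, 3rd Int. Conf. on Hyperons, Charm and Beauty Hadrons, Genova, 1998; see also hep-ph/9712543.
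\bibitem{HQE} I. Bigi, N. Uraltsev and A. Vainshtein, Phys. Lett. B293 (1992) 430; B. Blok, L. Koyrakh, M. Shifman and A. Vainshtein, Phys. Rev. D49 (1994) 3356; A.V. Manohar and M.B. Wise, Phys. Rev. D49 (1994) 1310.
\bibitem{MTU} T. Mannel, S. Turczyk and N. Uraltsev, JHEP 11 (2010) 109, arXiv:1009.4622.
\bibitem{MMV} T. Mannel, I.S. Milutin and K.K. Vos, JHEP 02 (2024) 226, arXiv:2311.12002.
\bibitem{Fin} G. Finauri, JHEP 04 (2025) 112, arXiv:2501.09090.
\bibitem{fit} M. Fael, I.S. Milutin, M. Prim and K.K. Vos, arXiv:2609.28752.
\bibitem{MV} T. Mannel and K.K. Vos, JHEP 06 (2018) 115, arXiv:1802.09409.
\bibitem{FMV} M. Fael, T. Mannel and K.K. Vos, JHEP 02 (2019) 177, arXiv:1812.07472.
\bibitem{twist} C.W. Bauer, M. Luke and T. Mannel, Phys. Rev. D68 (2003) 094001; F.J. Tackmann, Phys. Rev. D72 (2005) 034036; C.H. Jin, hep-ph/0106318.
\bibitem{BSUV} I. Bigi, M. Shifman, N. Uraltsev and A. Vainshtein, Phys. Rev. D59 (1999) 054011, hep-ph/9805241.
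\bibitem{IC} C. Breidenbach, T. Feldmann, T. Mannel and S. Turczyk, arXiv:0805.0971; I. Bigi, T. Mannel, S. Turczyk and N. Uraltsev, JHEP 04 (2010) 073, arXiv:0911.3322.
\bibitem{KS} J.B. Kogut and D.E. Soper, Phys. Rev. D1 (1970) 2901.
\bibitem{DJT} D.A. Dicus, R. Jackiw and V.L. Teplitz, Phys. Rev. D4 (1971) 1733.
\bibitem{Man} A.V. Manohar, Phys. Rev. D56 (1997) 230.
\bibitem{FLS} A.F. Falk, M. Luke and M.J. Savage, Phys. Rev. D49 (1994) 3367.
\end{thebibliography}
\end{document}
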